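\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bE}{\mathbf{E}}

\title{Fluctuations of the front of a branching Brownian motion\\ with an arbitrary branching rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider binary branching Brownian motion in $\R^d$ whose branching rate is any Kato class measure with principal eigenvalue $\Lambda>0$. Almost surely on local survival, the first passage time of level $r$ fluctuates by order exactly $\log r$ below its median and order exactly $\log\log r$ above it. The two constants are deterministic and lie in $[\frac1{2\Lambda},\frac1\Lambda]$. Both ends of this interval are attained, and the constants equal $\frac1\Lambda$ whenever $\Lambda$ is at least twice the top of the essential spectrum. It follows that the extreme particle always fluctuates by order $\log t$ forwards and $\log\log t$ backwards.
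\end{abstract}

\section{Introduction}

\subsection{Description of the model}

Let $(\xi_t)_{t\ge0}$ be a standard Brownian motion in $\R^d$, $d\ge1$, with transition density $p_t$, and write $\bE^x$ for its expectation when $\xi_0=x$. Let $\mu$ be a positive Radon measure in the Kato class, which means that
\[
\lim_{t\downarrow0}\ \sup_{x}\int_0^t\!\!\int p_s(x,y)\,\mu(\dd y)\,\dd s=0 ,
\]
and let $A_t$ be the continuous additive functional of $\xi$ with Revuz measure $\mu$. For example, $\mu$ may have any bounded density $V$, and then $A_t=\int_0^tV(\xi_s)\dd s$. It may also be the point catalyst $\beta\delta_0$ on the line, the surface measure of a sphere or a hyperplane, or a finite sum of such measures.

In the branching Brownian motion (BBM) with rate $\mu$, a particle moves like $\xi$ and, given its path, lives for longer than $t$ with probability $\e^{-A_t}$. When it dies, two particles start from its position and behave independently in the same way.

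\subsection{Notation and earlier results}

The law of the BBM started from one particle at $x$ is $P^x$, with $P=P^0$, and its filtration is $(\F_t)$. The set of particles alive at time $t$ is $N_t$, their positions are $X^u_t$, and $N_t(B)$ is the set of those in the closed unit ball $B$. Fix a height function $\omega$, equal either to $|x|$ or to $x\cdot e$ for a unit vector $e$, and put
\[
R_t:=\max_{u\in N_t}\omega(X^u_t),\qquad T_r:=\inf\{t\ge 0:R_t\ge r\}.
\]
The environment will enter through two numbers only. For a Kato class measure $\nu$ let
\[
\Lambda(\nu):=\sup\Big\{\int f^2\dd\nu-\frac12\int|\nabla f|^2\dd x:\ f\in H^1(\R^d),\ \|f\|_2=1\Big\}\in[0,\infty).
\]
Let $\mu^K$ be the restriction of $\mu$ to $\{|x|>K\}$, and set
\[
\Lambda:=\Lambda(\mu),\qquad \Lambda_\infty:=\lim_{K\to\infty}\Lambda(\mu^K),\qquad \Gamma:=\max\{\Lambda,\,2\Lambda_\infty\}\in[\Lambda,2\Lambda].
\]
Thus $\Lambda$ and $\Lambda_\infty$ are the tops of the spectrum and of the essential spectrum of $\frac12\Delta+\mu$. \emph{Our only assumption is that $\Lambda>0$.}

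Let $\Sv$ be the event of local survival, that is, the event that $B$ is occupied at arbitrarily large times. It has positive probability by Lemma \ref{growth} below. With $p_*:=\frac12P(\Sv)$ we define
\[
t_r:=\inf\{t\ge0:P(T_r\le t)\ge p_*\},\qquad m_t:=\sup\{r:P(R_t\ge r)\ge p_*\}.
\]
When $P(\Sv)=1$, which is always so for $d\le2$, these are the medians of $T_r$ and $R_t$.

For $\mu=\beta\delta_0$, Bocharov and Harris \cite{BH14,BH16} showed that $m_t=\frac\beta2t+O(1)$, and Bocharov \cite{B20} proved that
\begin{equation}\label{bocharov}
\limsup_{t\to\infty}\frac{R_t-\frac\beta2t}{\log t}=\frac1\beta,\qquad
\liminf_{t\to\infty}\frac{R_t-\frac\beta2t}{\log\log t}=-\frac1\beta\qquad P\text{-a.s.}
\end{equation}
For homogeneous branching, the logarithmic fluctuations were found by Hu and Shi \cite{HS09} and Roberts \cite{R13}. The lag behind the median was studied for branching random walks by Hu \cite{Hu}. (That paper exists in a version with a triple logarithm and in a version with a double logarithm. Theorem \ref{main} agrees with the latter.)

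For other environments the literature mostly concerns the speed and the law of $R_t$. See \cite{LS88,S18,NS19} for decaying rates, \cite{LS89} for perturbations of a constant rate, \cite{HH26} for a step, \cite{LTZ} for periodic rates and \cite{CDO,CD26} for tightness in random environments on the line. Lalley and Sellke \cite{LS92} proved limit theorems, in a rescaled space variable, for general one-dimensional branching diffusions. We do not know of an analogue of \eqref{bocharov} for a periodic or a random spatial environment, let alone a general one.

\subsection{The main results}

The proof of \eqref{bocharov} rests on explicit first and second moments. In a general environment the moments are not explicit and may be dominated by rare events, and there is no formula for $m_t$. Nevertheless the two scales in \eqref{bocharov} are universal, and $\Lambda$ determines the fluctuation constants of $T_r$ to within a factor of two.

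\begin{Theorem}\label{main}
There are deterministic constants $a_+,a_-\in[\frac1\Gamma,\frac1\Lambda]\subseteq[\frac1{2\Lambda},\frac1\Lambda]$ such that, $P$-a.s. on $\Sv$,
\begin{equation}\label{early}
\limsup_{r\to\infty}\frac{t_r-T_r}{\log r}=a_+
\end{equation}
and
\begin{equation}\label{late}
\limsup_{r\to\infty}\frac{T_r-t_r}{\log\log r}=a_- .
\end{equation}
In particular, $a_+=a_-=\frac1\Lambda$ whenever $\Lambda\ge2\Lambda_\infty$. For a constant rate on the line, $a_+=a_-=\frac1{2\Lambda}$.
\end{Theorem}

So the catalytic and the homogeneous BBM are the two extreme cases. To state the result for $R_t$, put
\[
v_-:=\sqrt{\Lambda/2},\qquad v_+:=\frac{\Gamma}{\sqrt{2(\Gamma-\Lambda_\infty)}}\le\sqrt{2\Lambda}.
\]

\begin{Theorem}\label{space}
For every $\epsilon>0$ there is a constant $C$ such that, for all $s\ge0$ and $t\ge C$,
\begin{equation}\label{speed_m}
(v_--\epsilon)s-C\le m_{t+s}-m_t\le(v_++\epsilon)s+C .
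\end{equation}
There are deterministic constants $c_+,c_-\in[\frac{v_-}\Gamma,\frac{v_+}\Lambda]\subseteq[\frac1{2\sqrt{2\Lambda}},\frac2{\sqrt{2\Lambda}}]$ such that, $P$-a.s. on $\Sv$,
\[
\limsup_{t\to\infty}\frac{R_t-m_t}{\log t}=c_+,\qquad\liminf_{t\to\infty}\frac{R_t-m_t}{\log\log t}=-c_- .
\]
\end{Theorem}

If $\Lambda_\infty=0$ then $c_\pm=1/\sqrt{2\Lambda}$. The point catalyst has $\Lambda=\beta^2/2$, so \eqref{bocharov} is a special case. Both theorems apply to periodic rates and to \emph{every} realisation of a bounded random environment with $\Lambda>0$, in every dimension. The condition $\Lambda\ge2\Lambda_\infty$ extends to arbitrary backgrounds the threshold found for perturbations of a constant rate in \cite{LS89} and, for the Fisher--KPP equation, in \cite{NRRZ}. When $\Lambda<2\Lambda_\infty$ we do not identify $a_\pm$ in general, and we do not claim that the interval for $c_\pm$ is optimal.

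The upper bounds on $a_\pm$ are elementary. The lower bounds depend on how fast the population builds up behind the first particle. For $K\ge1$ let $\G_K$ be the set of Borel functions $g:\R^d\to[0,1]$ which vanish on $\{|x|<K+1\}$ and are not almost everywhere zero. We call them \emph{targets}. Put
\[
S_g(t):=\int_0^t\sum_{u\in N_s}g(X^u_s)\,\dd s,\qquad F_g(t,x):=1-E^x\e^{-S_g(t)},\qquad t(g):=\inf\{t:F_g(t,0)\ge p_*\}.
\]
If each particle at $x$ rings a bell at rate $g(x)$, then $F_g(\cdot,x)$ is the distribution function under $P^x$ of the time $\tau_g$ of the first ring. So $t(g)$ is the typical time at which the target is reached.

\begin{Theorem}\label{buildup}
For all $\lambda\in(0,\Lambda)$ and $\eta>\Gamma$ there is a $K$ such that
\[
\lim_{y\to\infty}\ \sup_{g\in\G_K}P\Big(\Sv\cap\big\{S_g(t(g)+y)\notin[\e^{\lambda y},\e^{\eta y}]\big\}\Big)=0 .
\]
\end{Theorem}

Informally, the rate of build-up is the energy, kinetic plus potential, of the paths which lead to the front. The potential energy is at most $\Lambda$. The kinetic energy cannot exceed it on average, because otherwise no particle would follow the path. This is the origin of the factor two.

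\subsection{Outline of the paper}

Section 2 collects elementary estimates. Section 3 is the core of the paper. There we prove a backward Harnack inequality with the sharp rate $2\Lambda$, transfer it to the nonlinear equation satisfied by $F_g$, and deduce Theorem \ref{buildup}. Section 4 contains the proofs of Theorems \ref{main} and \ref{space}, with a separate subsection for each step.

Positive constants $c,C$ change from line to line. They may depend on $\mu$ and on fixed parameters such as $\lambda,\eta,\epsilon,K$, but never on the target, the time or the level $r$.

\section{Preliminaries}

For $0\le\nu\le\mu$ let $P^\nu_t$ be the Feynman--Kac semigroup of $\frac12\Delta+\nu$ and $p^\nu_t$ its symmetric kernel. We use the following standard bounds (see \cite{ABM} and \cite{D89}):
\begin{gather}
\bE^x\e^{2A_t}\le C\e^{Ct},\label{khas}\\
p_t\le p_t^\nu,\qquad p^\nu_t\le Cp_{2t}\ \ (t\le1),\qquad p^\nu_t\le C\e^{\Lambda(\nu)t}\ \ (t\ge1),\label{kernel}\\
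\int p^\nu_t(x,y)\,\e^{\kappa|y-x|}\dd y\le C\e^{\eta t}\qquad\text{if }\eta>\Lambda(\nu)+\kappa^2/2 .\label{davies}
\end{gather}
The first is Khasminskii's lemma. The last follows from \eqref{kernel}, Cauchy--Schwarz and Davies' inequality $\|\e^{\psi}P^\nu_t\e^{-\psi}\|_{2\to2}\le\e^{(\Lambda(\nu)+\|\nabla\psi\|_\infty^2/2)t}$, with $\psi=\kappa'|\cdot-x|$ and $\kappa'$ slightly larger than $\kappa$.

The many-to-one and many-to-two lemmas (see \cite{S08}) state that, for non-negative $f$,
\begin{gather*}
E^x\sum_{u\in N_t}f\big((X^u_s)_{s\le t}\big)=\bE^x\big[\e^{A_t}f\big((\xi_s)_{s\le t}\big)\big],\\
E^x\Big(\sum_{u\in N_t}f(X^u_t)\Big)^2=P^\mu_t(f^2)(x)+2\int_0^t\!\!\int p^\mu_s(x,y)\big(P^\mu_{t-s}f(y)\big)^2\mu(\dd y)\,\dd s .
\end{gather*}
Here $p^\mu_s(x,y)\mu(\dd y)\dd s$ is the mean number of branchings in $\dd y\,\dd s$. By the first formula and \eqref{khas},
\begin{equation}\label{far}
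P^x(\text{some particle reaches distance $z$ from $x$ by time }t)\le C\e^{Ct-cz^2/t}.
\end{equation}
By a \emph{line of descent} we mean one obtained by choosing a child uniformly at each branching. Its position is a Brownian motion.

\begin{Lemma}\label{harnack}
For $g\in\G_K$, $|x|,|z|\le K$ and $t\ge0$ we have $F_g(t,x)\le CF_g(t+4,z)$. The same is true for any branching rate $\nu\le\mu$.
\end{Lemma}
\begin{proof}
Write $P_s$ for the heat semigroup. Since $g$ vanishes within distance $1$ of $x$, a union bound and \eqref{kernel} give
\[
F_g(t,x)\le E^xS_g(1)+\int p^\mu_1(x,y)F_g(t,y)\dd y\le C\int_3^4P_sg(z)\dd s+C\,P_4\big(F_g(t,\cdot)\big)(z).
\]
Following one line of descent from $z$ shows that both terms are at most $CF_g(t+4,z)$.
\end{proof}

\begin{Lemma}\label{growth}
We have $P(\Sv)>0$. For each $\lambda\in(0,\Lambda)$ there is an $m\in\mathbb N$ such that, a.s. on $\Sv$, $|N_s(B)|\ge\e^{\lambda s}$ for all large $s\in m\mathbb N$.
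\end{Lemma}
\begin{proof}
Take $\lambda<\lambda'<\lambda''<\Lambda$. Choose a bounded, compactly supported $f\ge0$ with $\|f\|_2=1$ and $\int f^2\dd\mu-\frac12\int|\nabla f|^2\ge\lambda''$. By \eqref{kernel}, the spectral theorem and Jensen's inequality,
\[
\inf_{x\in B}E^x|N_m(B)|\ge c\langle f,P^\mu_{m-2}f\rangle\ge c\,\e^{\lambda''m}.
\]
As $\sup_xE^x|N_m|^2<\infty$, we can fix $m$ and $M$ with $\inf_{x\in B}E^x[|N_m(B)|\wedge M]\ge2\e^{\lambda'm}$. By Hoeffding's inequality, $n$ particles in $B$ have at least $\e^{\lambda'm}n$ descendants in $B$ after time $m$, except with probability $\e^{-cn}$. Consider the event
\[
\mathcal E:=\big\{\text{for some }s_0\in m\mathbb N,\ |N_{s_0+jm}(B)|\ge\e^{\lambda'jm}\text{ for all }j\ge0\big\}\subseteq\Sv .
\]
It has conditional probability at least $c$ at any stopping time at which $B$ is occupied. So $P(\mathcal E)>0$, and L\'evy's $0$-$1$ law gives $\Sv\subseteq\mathcal E$ almost surely.
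\end{proof}

The next lemma treats the particles in $B$ as independent trials, a familiar device for homogeneous models (see e.g. \cite{R13}).

\begin{Lemma}\label{trials}
Let $\lambda\in(0,\Lambda)$. For all $g\in\G_1$ and $s,t\ge0$ we have $t(g)<\infty$,
\begin{gather}
F_g(t,0)\le C\e^{-\lambda(t(g)-t)},\label{tail}\\
P\big(S_g(t(g)+4+s)\le c|N_s(B)|\ \big|\ \F_s\big)\le\e^{-c|N_s(B)|}.\label{many}
\end{gather}
\end{Lemma}
\begin{proof}
By the branching property and Lemma \ref{harnack},
\[
E\big[\e^{-S_g(t+4+s)}\,\big|\,\F_s\big]\le\exp\{-cF_g(t,0)|N_s(B)|\}.
\]
For large $s\in m\mathbb N$ we have $P(|N_s(B)|\ge\e^{\lambda s})\ge\frac32p_*$. Hence, for a suitable $C$, the inequality $F_g(t,0)\ge C\e^{-\lambda s}$ forces $t(g)\le t+4+s$. This proves that $t(g)<\infty$ and gives \eqref{tail}. Taking $t=t(g)$ and applying Markov's inequality gives \eqref{many}.
\end{proof}

For $r\ge2$ let $g_r:=\one_{\{\omega\ge r\}}$. Stop each particle when it first enters $\{\omega\ge r\}$, and let $n_r(t)$ be the number of particles stopped by time $t$. Given the stopped process, the subtrees of the stopped particles are independent BBMs. This is the branching property at stopping lines \cite{C91}.

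\begin{Lemma}\label{hard}
For any branching rate, $r\ge2$ and $\theta\in(0,1]$,
\begin{equation}\label{softhard}
P^x(n_r(t)\ge1/\theta)\le CF_{\theta g_r}(t+1,x),\qquad F_{g_r}(t,x)\le P^x(T_r\le t)\le CF_{g_r}(t+1,x).
\end{equation}
For the rate $\mu$ we have $t_r\le t(g_r)\le t_r+C$ and, for $\lambda\in(0,\Lambda)$, $z\in B$ and $y\in\R$,
\begin{equation}\label{Ttail}
P^z(T_r\le t_r-y)\le C\e^{-\lambda y},\qquad P^z(|T_r-t_r|\le C)\ge c .
\end{equation}
\end{Lemma}
\begin{proof}
With probability at least $c$, a line of descent of a stopped particle spends at least a quarter of the next unit of time in $\{\omega\ge r\}$. So $E^x\e^{-\theta S_{g_r}(t+1)}\le E^x(1-c\theta)^{n_r(t)}$, which gives \eqref{softhard}. The rest follows from \eqref{softhard}, \eqref{tail} and Lemma \ref{harnack}.
\end{proof}

\begin{Lemma}\label{BC}
Let $\sigma_1\le\sigma_2\le\cdots$ be stopping times, and let $\mathcal A_j\in\F_{\sigma_j}$ and $\mathcal E_j\in\F_{\sigma_{j+1}}$. Suppose that $P(\mathcal E_j|\F_{\sigma_j})\ge\pi_j$ on $\mathcal A_j$, where the $\pi_j\in[0,1]$ are deterministic, $\sum\pi_j=\infty$ and $P(\Sv\setminus\mathcal A_j)\to0$. Then infinitely many $\mathcal E_j$ occur a.s. on $\Sv$.
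\end{Lemma}
\begin{proof}
The ratio $\sum_{j\le n}\pi_j\one_{\Sv\setminus\mathcal A_j}/\sum_{j\le n}\pi_j$ tends to $0$ in $L^1$. Hence $\sum\pi_j\one_{\mathcal A_j}=\infty$ a.s. on $\Sv$, and the conditional Borel--Cantelli lemma applies.
\end{proof}

\section{The build-up behind the first particle}

\subsection{A backward Harnack inequality}

In this subsection $V\ge0$ and $g$ are smooth with all derivatives bounded, and $0<\inf g\le g\le1$. Let $\Lambda_0\ge\Lambda(V\dd x)$. Constants depend on $V$ only through $\Lambda_0$ and the constant in \eqref{khas} for $A_t=\int_0^tV(\xi_s)\dd s$, and they do not depend on $g$. Call a potential $q(t,x)$ \emph{admissible} if it is smooth, all its derivatives (including $q$ itself) are bounded on bounded time intervals, and
\[
q\le V,\qquad\partial_tq\le0 .
\]

\begin{Lemma}\label{energy}
Let $q$ be admissible and let $v$ be the bounded solution of $\partial_tv=\frac12\Delta v+qv$, $v(0,\cdot)=g$. For every $\epsilon>0$ there is a $C$, not depending on $q$, such that for all $t>0$ and $x$,
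\[
t\,\frac{\partial_tv}{v}\le(2\Lambda_0+\epsilon)t+2\log_+\frac1v+C .
\]
\end{Lemma}

For $V=0$ an estimate of this type is due to Hamilton \cite{H93}. We need constants that do not involve derivatives of $V$, so we use entropy instead of the maximum principle. The entropy identity below goes back to the theory of time reversal of diffusions \cite{F85}. The reading of $\partial_t\log v$ as an energy is familiar for Schr\"odinger bridges \cite{CT}.

\begin{proof}
Fix $(t,x)$ and $\delta\in(0,\frac14]$, and put $\ell:=\log_+(1/v(t,x))$. Let $Q$ be the law with density $\e^{\int_0^tq(t-s,\xi_s)\dd s}g(\xi_t)/v(t,x)$ with respect to Wiener measure started at $x$. Under $Q$ the path is a diffusion with the bounded smooth drift $b(s,\cdot)=\nabla\log v(t-s,\cdot)$. Below, $b$ is evaluated at $(s,\xi_s)$, and $q$ and $v$ at $(t-s,\xi_s)$. The relative entropy of $Q$ up to time $s$ is $I(s):=\frac12E_Q\int_0^s|b|^2$.

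The function $\partial_tv$ is a subsolution, because $\partial_tq\le0$. Hence
\[
\frac{\partial_tv}v=\Big(\frac12|b|^2-q\Big)+\Big(\frac12\operatorname{div}b+2q\Big)
\]
is a $Q$-submartingale in $s$. So for every $\sigma\in[\delta t/2,\delta t]$,
\begin{equation}\label{split}
(t-\sigma)\frac{\partial_tv}v(t,x)\le E_Q\int_\sigma^t\Big(\frac12|b|^2-q\Big)\dd s+E_Q\int_\sigma^t\Big(\frac12\operatorname{div}b+2q\Big)\dd s .
\end{equation}

\underline{The first term.} The formula for the density gives $I(t)-E_Q\int_0^tq\le\ell$. The entropy inequality and \eqref{khas} give $2E_Q\int_0^sV\le I(s)+C(1+s)$. Therefore
\begin{equation}\label{action}
I(t)\le2\ell+C(1+t),
\end{equation}
and the first term of \eqref{split} is at most $\ell+E_Q\int_0^\sigma V-I(\sigma)\le\ell+C(1+\delta t)$. Here $C$ does not depend on $\delta$.

\underline{The second term.} Let $\rho_s$ be the density of $\xi_s$ under $Q$ and let $J(s):=\int\rho_s\log\rho_s$. The Fokker--Planck equation gives $J'=-2\int|\nabla\sqrt\rho|^2-\int\rho\operatorname{div}b$. (The density and its derivatives have Gaussian bounds, so the integrations by parts are justified.) Hence
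\[
\int\rho\Big(\frac12\operatorname{div}b+2q\Big)=-\frac12J'+2\Big(\int q\rho-\frac12\int|\nabla\sqrt\rho|^2\Big)\le-\frac12J'+2\Lambda_0 .
\]
So the second term of \eqref{split} is at most $2\Lambda_0t+\frac12(J(\sigma)-J(t))$.

Let $\delta':=\delta^2t/2$. By averaging, we can choose $\sigma\in[\delta t/2,\delta t]$ with $I(\sigma)-I(\sigma-\delta')\le\delta I(t)$. Compare the law of $\xi_\sigma$ given $\xi_{\sigma-\delta'}$ with a Brownian step, whose density is at most $(2\pi\delta')^{-d/2}$. By convexity of the entropy,
\[
J(\sigma)\le-\frac d2\log(2\pi\delta')+\delta I(t).
\]
Also $E_Q|\xi_t-x|^2\le2dt+4tI(t)$. Since Gaussian laws minimise $\int\rho\log\rho$ for a given second moment, $-J(t)\le\frac d2\log\big(Ct(1+I(t))\big)$. Together these give $J(\sigma)-J(t)\le2\delta I(t)+C_\delta$.

With \eqref{action}, the right-hand side of \eqref{split} is thus at most $(2\Lambda_0+C\delta)t+(1+2\delta)\ell+C_\delta$. Since $t-\sigma\ge(1-\delta)t$, the lemma follows by taking $\delta$ small.
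\end{proof}

\begin{Corollary}\label{source}
For every $\eta>2\Lambda_0$ there are $a>0$ and $t_0$ with the following property. If $q$ is admissible, $\chi:[0,\infty)\to[0,1]$ is smooth and non-increasing, and
\[
\partial_th=\tfrac12\Delta h+qh+\chi(t)g,\qquad h(0,\cdot)=0,
\]
then $\partial_th\le\eta\,(h+\e^{-2at})$ for all $t\ge t_0$.
\end{Corollary}
\begin{proof}
Write $h(t)=\int_0^t\chi(s)v(t,s)\dd s$, where $v(\cdot,s)$ solves the homogeneous equation with $v(s,s)=g$. As $q$ is non-increasing in time, $\partial_tv\le-\partial_sv$. An integration by parts gives
\[
t\,\partial_th\le t\chi(t)g+\int_0^t\chi(s)\big((t-s)\partial_tv-s\,\partial_sv\big)\dd s\le h+\int_0^t\chi(s)(t-s)\partial_tv\,\dd s .
\]
Apply Lemma \ref{energy} and the inequality $v\log_+(1/v)\le v\log(1/\alpha)+\alpha$, valid for $\alpha\in(0,1]$. We get
\[
t\,\partial_th\le\big((2\Lambda_0+\epsilon)t+C+2\log(1/\alpha)\big)h+2\alpha t .
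\]
Now take $\alpha=\min\{1,\eta/2\}\e^{-2at}$, with $2\Lambda_0+\epsilon+4a<\eta$.
\end{proof}

\subsection{The cost of diluting a target}

\begin{Proposition}\label{dilution}
Consider the BBM with a Kato class rate $\nu$. The following hold for all Borel $g:\R^d\to[0,1]$ and all $x$, with constants that do not depend on $g$ or $x$.
\begin{enumerate}
\item[(i)] If $\eta>2\Lambda(\nu)$, there are $a>0$ and $t_0$ such that
\begin{equation}\label{back}
F_g(t+y,x)\le\e^{\eta y}\big(F_g(t,x)+\e^{-2at}\big)\qquad\text{for all }t\ge t_0,\ y\ge0 .
\end{equation}
\item[(ii)] If $\lambda>0$ and $\eta>\max\{\lambda,2\Lambda(\nu)\}$, then
\begin{equation}\label{dil}
E^x\e^{-\lambda\tau_{\theta g}}\le C\theta^{\lambda/\eta}\,E^x\e^{-\lambda\tau_g}\qquad\text{for all }\theta\in(0,1].
\end{equation}
\end{enumerate}
\end{Proposition}
\begin{proof}
\underline{Reduction to smooth data.} The function $F=F_g$ is the unique $[0,1]$-valued solution of
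\[
F(t,x)=\int_0^t\!\!\int p_{t-s}(x,y)\big[F(1-F)(s,y)\,\nu(\dd y)+g(y)(1-F(s,y))\,\dd y\big]\dd s .
\]
Uniqueness follows from the Kato condition. Let $V_n$ be mollifications of $\nu$. They are averages of translates of $\nu$, so $\Lambda(V_n\dd x)\le\Lambda(\nu)$, and the Kato condition and \eqref{khas} hold uniformly in $n$. Let $g_n\to g$ almost everywhere, with each $g_n$ as in Subsection 3.1.

The corresponding solutions are equicontinuous. Indeed, the part of the integral with $t-s\le\delta$ is uniformly small, and the remaining part is uniformly Lipschitz. Every subsequential limit solves the equation for $(\nu,g)$. So the solutions converge to $F_g$, which is in particular continuous, and the same holds with $\theta g$ in place of $g$. It therefore suffices to treat smooth $V$ and $g$, with constants as in Subsection 3.1 and $\Lambda_0=\Lambda(\nu)$. In that case
\[
\partial_tF=\tfrac12\Delta F+VF(1-F)+g(1-F),\qquad F(0,\cdot)=0,\qquad W:=\partial_tF\ge0 .
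\]

\underline{Proof of (i).} Apply Corollary \ref{source} with $\chi=1$ and the admissible potential $V(1-F)-g$. It shows that $\e^{-\eta t}(F+\e^{-2at})$ is non-increasing for $t\ge t_0$.

\underline{Proof of (ii).} Fix $\eta_1\in(2\Lambda_0,\eta)$, let $a$ and $t_0$ be given by Corollary \ref{source} for $\eta_1$, and let $\epsilon>0$ be small. We shall choose first a large $L\ge\max\{t_0,4\}$ and then a small $\theta_0$, and we assume for now that $g\le\theta_0$. Put
\[
D:=\frac{\dd}{\dd\theta}F_{\theta g}\Big|_{\theta=1},\qquad q:=V(1-2F)-g,\qquad\mathcal L:=\partial_t-\tfrac12\Delta-q .
\]
Let $G(f)$ be the solution of $\mathcal Lu=f$ with zero initial value. We have $\mathcal LW=0$ with $W(0,\cdot)=g$, and
\[
D=G(g(1-F)),\qquad F=G(VF^2+g).
\]
In particular $F$ is a supersolution, so for functions $f\ge0$ of time alone
\begin{equation}\label{timeonly}
G(fF)\le F\int_0^\infty f(s)\dd s .
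\end{equation}
The supersolution $Y:=F+W$ is bounded by a constant. For $t\ge t_0$ this follows from Corollary \ref{source}, and for $t\le t_0$ from \eqref{khas}.

Our aim is to bound $W$ by $D$. The function $\partial_tD$ differs from $W$ mainly through the effect of $\partial_tq=-2VW$, which matters where $F$ is not small. We therefore separate off, by a weak killing, the paths which come near that region.

\underline{Step 1: a decomposition.} Let $\psi$ be smooth and non-decreasing, with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. Define
\[
k(t,x):=\int_0^ts^{-3/2}\,\psi(s/L)\,\psi\big(\e^{as}F(s,x)\big)\dd s .
\]
Then $0\le k\le1$ and $0\le\partial_tk\le t^{-3/2}\one_{\{t\ge L\}}$. Moreover $k(t,x)>0$ implies that $t\ge L$ and $F(t,x)\ge\e^{-at}$. Let $\chi$ be smooth and non-increasing, with $\chi(0)=1$, $\chi=0$ on $[L,\infty)$ and $|\chi'|\le2/L$. Let $h$ solve
\[
\mathcal Lh=\chi g-kh,\qquad h(0,\cdot)=0,
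\]
and put $w:=\partial_th$. Then
\begin{equation}\label{hD}
0\le h\le h+G(kh)=G(\chi g)\le F .
\end{equation}
Differentiating the equation for $h$ in time, and using $w(0,\cdot)=g$, we get
\begin{equation}\label{decomp}
W=w+G(kw)+G\big((\partial_tk)h\big)+G(|\chi'|g)+2G(VWh).
\end{equation}
The potential $q-k$ is admissible. So on $\{k>0\}$ Corollary \ref{source} gives $w\le\eta_1h+\eta_1\e^{-at}F$. By \eqref{timeonly},
\[
G(kw)+G\big((\partial_tk)h\big)+G(|\chi'|g)\le\eta_1G(kh)+\Big(\frac{\eta_1}a\e^{-aL}+\frac2{\sqrt L}+\frac2L\Big)F .
\]
We fix $L$ so that the bracket is at most $\epsilon/2$.

\underline{Step 2: $h$ is uniformly small.} Let $\gamma:=\min\{\frac14,\frac a{4\eta_1}\}$. Suppose that $t$ is large and $F(t,x)\ge\e^{-at/4}$. By \eqref{back} for $\eta_1$,
\[
F(s,x)\ge\e^{-at/2}-\e^{-2as}\ge2\e^{-as}\qquad\text{for }s\in[(1-\gamma)t,t].
\]
It follows that $k(t,x)\ge ct^{-1/2}$.

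Now let $(t,x)$ be any point with $t$ large, and let $\gamma'\in(0,\frac12]$ be a small constant. Apply the Feynman--Kac formula for $h$ up to the first time $s$ at which $F(t-s,\xi_s)\le\e^{-at/8}$, or up to time $\gamma't$ if that is earlier. The source $\chi g$ vanishes during this period. A path which is not stopped before $\gamma't$ has $k\ge ct^{-1/2}$ throughout. Since $h\le F$ and $F\le1$ is a supersolution, such paths contribute at most $\e^{-c\sqrt t}$. The stopped paths contribute at most $C\e^{C\gamma't-at/8}$ by \eqref{khas}. For small $\gamma'$ we conclude that $h\le C\e^{-c\sqrt t}$.

Also $h\le F\le C\theta_0\e^{Ct}$. Let $\delta_n$ be the supremum of $h$ over $[n,n+1]\times\R^d$. By dominated convergence,
\begin{equation}\label{deltas}
\sum_{n\ge0}\delta_n^{1/2}\to0\quad\text{as }\theta_0\to0,\text{ uniformly in }g\le\theta_0 .
\end{equation}

\underline{Step 3: the last term of \eqref{decomp}.} Let $\one_n$ be the indicator of the time interval $[n,n+1]$. For $\alpha>0$ we claim that
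\[
G\big(V\one_n\one_{\{Y\ge\alpha\}}\big)\le CY/\alpha .
\]
Indeed, let $\sigma$ be the first $s\in[0,t]$ with $t-s\in[n,n+1]$ and $Y(t-s,\xi_s)\ge\alpha$. By the strong Markov property, the left-hand side at $(t,x)$ is at most
\[
\bE^x\big[\e^{\int_0^\sigma q(t-s,\xi_s)\dd s};\,\sigma\le t\big]\ \sup_z\bE^z\int_0^1\e^{A_s}\dd A_s .
\]
The second factor is bounded by \eqref{khas}. The first is at most $Y(t,x)/\alpha$ by optional stopping, as $Y$ is a supersolution. This proves the claim.

Multiplying the claim by $\frac32\alpha^{1/2}$ and integrating over $(0,\sup Y)$ gives $G(V\one_nY^{3/2})\le CY$. Since $Wh\le\delta_n^{1/2}Y^{3/2}$ on $[n,n+1]$, it follows from \eqref{deltas} that $2G(VWh)\le\frac\epsilon2Y$ for small $\theta_0$.

\underline{Step 4: conclusion.} We have shown that
\[
W\le\partial_th+\eta_1G(kh)+\epsilon(F+W).
\]
Decrease $\theta_0$ so that $F\le\epsilon$ for $t\le L$. Then $G(\chi g)\le D/(1-\epsilon)$. Write $\hat f:=\int_0^\infty\e^{-\lambda t}f(t,x)\dd t$. We have $\hat W=\lambda\hat F$ and $\widehat{\partial_th}=\lambda\hat h$, so \eqref{hD} yields
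\[
\lambda\hat F\le\frac{\max\{\lambda,\eta_1\}}{1-\epsilon}\,\hat D+\epsilon(1+\lambda)\hat F .
\]
For small $\epsilon$ this gives $\hat D\ge\frac\lambda\eta\hat F$.

Now let $g\le1$ be arbitrary. Applying the last inequality to $\theta g$ shows that $\theta^{-\lambda/\eta}\hat F_{\theta g}$ is non-decreasing in $\theta\in(0,\theta_0]$. Since $E^x\e^{-\lambda\tau_{\theta g}}=\lambda\hat F_{\theta g}$ is itself non-decreasing in $\theta$, \eqref{dil} holds with $C=\theta_0^{-\lambda/\eta}$.
\end{proof}

\subsection{Proof of Theorem \ref{buildup}}

\begin{Proposition}\label{delay}
For every $\eta>\Gamma$ there are $K$ and $C$ such that, for all $g\in\G_K$ and $y\ge0$,
\[
t(\e^{-\eta y}g)\ge t(g)+y-C .
\]
\end{Proposition}
\begin{proof}
Suppose first that $\Lambda_\infty=\Lambda$, and take $\lambda=\Lambda/2$. By the definition of $t(g)$ and \eqref{tail} with an exponent larger than $\lambda$,
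\[
c\,\e^{-\lambda t(g)}\le E\e^{-\lambda\tau_g}\le C\e^{-\lambda t(g)}\qquad\text{for all }g\in\G_1 .
\]
The result then follows from \eqref{dil} with $\nu=\mu$.

Suppose now that $\Lambda_\infty<\Lambda$. Choose $K$ with $\Lambda(\mu^K)<\Lambda$ and $2\Lambda(\mu^K)<\eta$. Let $F^K_g$ be the function $F_g$ for the rate $\mu^K$, and put $\Psi(g):=\Lambda\int_0^\infty\e^{-\Lambda t}F^K_g(t,0)\dd t$. In view of \eqref{dil} with $\nu=\mu^K$ and $\lambda=\Lambda$, it suffices to prove that
\begin{equation}\label{pushed}
c\,\e^{-\Lambda t(g)}\le\Psi(g)\le C\e^{-\Lambda t(g)}\qquad\text{for all }g\in\G_K .
\end{equation}

Call a branching \emph{inner} if it occurs in $\{|x|\le K\}$. We divide the particles into families. At an inner branching one child stays in its parent's family and the other founds a new one. At any other branching both children stay in the parent's family. Reveal the families one at a time, in order of foundation. Each is then a BBM with rate $\mu^K$ from its time and place of foundation, independently of those revealed before.

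By \eqref{kernel}, the mean number of inner branchings during $(n,n+1]$ is at most $C\e^{\Lambda n}$. A union bound over the families and Lemma \ref{harnack} give
\[
F_g(t,0)\le C\sum_{0\le n\le t}\e^{\Lambda n}F^K_g(t-n+4,0)\le C\e^{\Lambda t}\Psi(g).
\]
Taking $t=t(g)$ proves the first inequality in \eqref{pushed}.

We turn to the second. The measure $\mu-\mu^K$ is a relatively form-compact perturbation. So $\Lambda$ is a simple isolated eigenvalue of $\frac12\Delta+\mu$, with a bounded, continuous, strictly positive eigenfunction $\varphi\in H^1$. Hence $E|N_n(B)|\ge c\,\e^{\Lambda n}$. The many-to-two lemma, \eqref{kernel} and $\int\varphi^2\dd\mu<\infty$ give
\[
E|N_n(B)|^2\le CE\Big(\sum_{u\in N_n}\varphi(X^u_n)\Big)^2\le C\e^{2\Lambda n}.
\]
Let $b_n$ be the number of particles of $N_n(B)$ whose subtree contains an inner branching during $(n,n+1]$. Since $\mu\ne\mu^K$, we have $Eb_n\ge c\,\e^{\Lambda n}$, while $Eb_n^2\le C\e^{2\Lambda n}$. Put
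\[
Z:=\sum_{1\le n\le t-5}b_nF^K_g(t-n-5,0),\qquad\Sigma:=\sum_{1\le n\le t-5}\e^{\Lambda n}F^K_g(t-n-5,0)\ge c\,\e^{\Lambda t}\Psi(g)-C .
\]
Then $EZ\ge c\Sigma$ and $\|Z\|_2\le C\Sigma$. By the Paley--Zygmund inequality, $P(Z\ge c\Sigma)\ge c_1$ for a constant $c_1>0$.

Let $\pi_i$ be the conditional probability that the $i$th family rings by time $t$, given the earlier families. Lemma \ref{harnack} gives $\sum_i\pi_i\ge cZ$. The product over $i\le j$ of the terms $\e^{\pi_i}\one_{\{\text{family $i$ does not ring by time $t$}\}}$ is a supermartingale in $j$. Hence $P(\tau_g>t,\ \sum_i\pi_i\ge u)\le\e^{-u}$, and so
\[
F_g(t,0)\ge c_1-\e^{-c\Sigma}.
\]
Choose $t$ so that $\e^{\Lambda t}\Psi(g)$ equals a large constant. Then $F_g(t,0)\ge c_1/2$, and \eqref{tail} gives $t(g)\le t+C$. This is the second inequality in \eqref{pushed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{buildup}]
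For the lower bound, apply Lemma \ref{growth} with an exponent in $(\lambda,\Lambda)$, and use \eqref{many} with $s$ the largest multiple of $m$ not exceeding $y-4$.

For the upper bound, apply Proposition \ref{delay} with some $\eta'\in(\Gamma,\eta)$. It gives $t(\e^{-\eta y}g)\ge t(g)+\frac\eta{\eta'}y-C$. By \eqref{tail},
\[
P\big(S_g(t(g)+y)\ge\e^{\eta y}\big)\le2F_{\e^{-\eta y}g}(t(g)+y,0)\le C\e^{-cy}.\qedhere
\]
\end{proof}

The same estimate and \eqref{softhard} show that for every $\eta>\Gamma$, all large $r$ and all $y\ge0$,
\begin{equation}\label{count}
P\big(n_r(t_r+y)\ge\e^{\eta y}\big)\le C\e^{-cy}.
\end{equation}

\section{Proof of the main results}

\subsection{Bounds on the speed and a $0$-$1$ law}

\begin{Proposition}\label{speed}
For every $\epsilon>0$ there is a $C$ such that, for all $r,z\ge0$,
\[
\Big(\frac1{v_+}-\epsilon\Big)z-C\le t_{r+z}-t_r\le\Big(\frac1{v_-}+\epsilon\Big)z+C .
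\]
\end{Proposition}
\begin{proof}
For the upper bound we may assume that $z\ge2$. Let $s=z/\sqrt{2\Lambda}$. Following a line of descent from time $T_r$ and using \eqref{Ttail}, we get
\[
\frac cz\,\e^{-z^2/2s}\le P(T_{r+z}\le t_r+s)\le C\e^{-\lambda(t_{r+z}-t_r-s)}.
\]
Since $s+z^2/(2s\Lambda)=z/v_-$, it remains to take $\lambda$ close to $\Lambda$.

For the lower bound, fix $\eta>\Gamma$, $\kappa>0$ and $K$ with $\Lambda(\mu^K)+\kappa^2/2<\eta$. Let $\omega(x)=r$. By \eqref{far}, for fixed $s$ the BBM from $x$ agrees up to time $s$ with one of rate $\mu^K$, except with probability $o(1)$ as $r\to\infty$. So \eqref{softhard}, the many-to-one lemma and \eqref{davies} give
\[
P^x(T_{r+z}\le s)\le C\e^{\eta s-\kappa z}+o(1).
\]
By \eqref{Ttail} and \eqref{count} there is an integer $y_0$ such that, for large $r$, the following event has probability at least $1-p_*/2$: we have $n_r(t_r-y_0)=0$, and $n_r(t_r+j)\le\e^{\eta j}$ for all integers $j\ge y_0$. Conditioning on the stopped process, we obtain
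\[
P(T_{r+z}\le t_r+s)\le\frac{p_*}2+C\sum_{j=-y_0}^{\lceil s\rceil}\e^{\eta j}\,\e^{\eta(s-j)-\kappa z}+o(1).
\]
Take $s=(1-\delta)\kappa z/\eta$, with $\delta>0$ small and $z$ large but fixed. The right-hand side is then less than $p_*$ for all large $r$, so $t_{r+z}\ge t_r+s$ for such $r$. Iterating this inequality proves the bound, because $\kappa/\eta$ can be taken arbitrarily close to $1/v_+$.
\end{proof}

\begin{Lemma}\label{zeroone}
The two upper limits in \eqref{early} and \eqref{late} are a.s. constant on $\Sv$.
\end{Lemma}
\begin{proof}
Fix $a$. Let $\mathcal E$ be either the event that the limit in \eqref{early} is at least $a$, or the event that the limit in \eqref{late} is at most $a$. If $\mathcal E$ occurs for some subtree, with time counted from the start of that subtree, then it occurs for the whole process.

Suppose that $P(\mathcal E)>0$. The probability of branching before time $\delta$ tends to $0$ with $\delta$, so $P^x(\mathcal E)>0$ on a set of positive Lebesgue measure. Following a line of descent for unit time gives $\inf_{z\in B}P^z(\mathcal E)>0$. By L\'evy's $0$-$1$ law, $\mathcal E$ holds a.s. on $\Sv$.
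\end{proof}

\subsection{Upper bounds for \eqref{early} and \eqref{late}}

\begin{Proposition}\label{upper}
We have $a_+\le1/\Lambda$ and $a_-\le1/\Lambda$.
\end{Proposition}
\begin{proof}
Since $T_r$ and $t_r$ are monotone and $t_{r+1}-t_r\le C$, it suffices to consider integer $r$. Let $\lambda\in(0,\Lambda)$ and $a>1/\lambda$. By \eqref{Ttail}, $\sum_rP(T_r\le t_r-a\log r)<\infty$.

Next let $s=s(r)$ be the least multiple of $m$ exceeding $a\log\log r$. By \eqref{many},
\[
P\big(T_r>t_r+s+C,\ |N_s(B)|\ge\e^{\lambda s}\big)\le\exp\{-c(\log r)^{\lambda a}\},
\]
which is also summable. The result follows from the Borel--Cantelli lemma and Lemma \ref{growth}.
\end{proof}

\subsection{Lower bound for \eqref{early}}

\begin{Proposition}\label{lower_early}
We have $a_+\ge1/\Gamma$.
\end{Proposition}
\begin{proof}
Fix $\eta>\Gamma$ and $b\in(0,1/\eta)$. For large $r$ put
\[
y:=b\log r,\qquad L:=(\log r)^2 .
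\]
Note that $cr\le t_r\le Cr$ by Proposition \ref{speed}. We shall show that, at some moment shortly before $t_r$, the conditional probability of arriving early by about $y$ is at least $c\,\e^{-\eta y}/L$.

\underline{Step 1: an intermediate target.} We claim that there are a target $f^*$, vanishing on $\{\omega<r/2\}$, and a number $\ell\in\{L,L-y\}$ such that
\begin{equation}\label{inter}
f^*\le2\e^{\eta y}F_{g_r}(\ell,\cdot),\qquad t(f^*)+\ell\le t_r-y+C .
\end{equation}
Let $f:=F_{g_r}(L,\cdot)\one_{\{\omega\ge r/2\}}$ and $s_0:=t(g_r)-L$. For $s\in[s_0,s_0+1]$ the branching property gives
\[
p_*\le F_{g_r}(s+L,0)\le F_{g_r}(s,0)+E\Big[1\wedge\sum_{u\in N_s}F_{g_r}(L,X^u_s)\Big]\le o(1)+E\Big[1\wedge\sum_{u\in N_s}f(X^u_s)\Big].
\]
In the last step we used \eqref{tail} and the fact that, by \eqref{far}, the particles in $\{\omega<r/2\}$ contribute at most $C\e^{Cr-cr^2/L}$. Integrating over $s$ gives
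\[
p_*-o(1)\le E[1\wedge S_f(s_0+1)]\le2F_f(s_0+1,0).
\]
Write $f=f_1+f_2$ with $f_1:=f\one_{\{f>\e^{-\eta y}\}}$. Since $F_f\le F_{f_1}+F_{f_2}$, one of the two functions satisfies $F_{f_i}(s_0+1,0)\ge p_*/5$. By \eqref{tail}, it has $t(f_i)\le s_0+C$.

If $i=2$, take $f^*=\e^{\eta y}f_2$ and $\ell=L$. Then \eqref{inter} follows from Proposition \ref{delay} applied to $f^*$.

If $i=1$, take $f^*=f_1$ and $\ell=L-y$. Choose $K$ with $2\Lambda(\mu^K)<\eta$. By \eqref{far} and by \eqref{back} for the rate $\mu^K$, on $\{\omega\ge r/2\}$ we have
\[
f\le F^K_{g_r}(L,\cdot)+C\e^{CL-cr^2/L}\le\e^{\eta y}F_{g_r}(L-y,\cdot)+\tfrac12\e^{-\eta y}
\]
for large $r$, because $L/y\to\infty$. This again gives \eqref{inter}.

\underline{Step 2: a favourable moment.} Put
\[
\Phi(s):=\sum_{u\in N_s}F_{g_r}(\ell,X^u_s),\qquad s_1:=t_r-2L,\qquad s_2:=t_r-\ell-y+\sqrt y .
\]
For every stopping time $\sigma\le s$, where $s$ is deterministic,
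\begin{equation}\label{cond}
P(T_r\le s+\ell\,|\,\F_\sigma)\ge1-\e^{-\Phi(\sigma)}.
\end{equation}
By \eqref{cond}, optional stopping and \eqref{Ttail},
\[
P\Big(\sup_{s\le s_1}\Phi(s)>r^{-3}\Big)\le2r^3P(T_r\le t_r-L)\to0 .
\]
Since $\e^{\eta y}\le r$, it follows from \eqref{inter} that $S_{f^*}(s_1)\le1$ with probability tending to one. On the other hand, \eqref{inter} and Theorem \ref{buildup} give $P(\Sv\cap\{S_{f^*}(s_2)<2\})\to0$.

When $S_{f^*}(s_1)\le1$ and $S_{f^*}(s_2)\ge2$, we have $\int_{s_1}^{s_2}\Phi(s)\dd s\ge\frac12\e^{-\eta y}$, and $s_2-s_1\le2L$. Define
\[
\sigma_r:=s_2\wedge\inf\Big\{s\ge s_1:\Phi(s)\ge\frac{\e^{-\eta y}}{5L}\Big\},\qquad\mathcal A_r:=\Big\{\Phi(\sigma_r)\ge\frac{\e^{-\eta y}}{5L}\Big\}.
\]
Then $P(\Sv\setminus\mathcal A_r)\to0$. By \eqref{cond}, on $\mathcal A_r$ the event $\mathcal E_r:=\{T_r\le t_r-y+\sqrt y\}$ satisfies
\[
P(\mathcal E_r\,|\,\F_{\sigma_r})\ge c\,r^{-\eta b}(\log r)^{-2}.
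\]

\underline{Step 3: conclusion.} Take $r_j=j^{1+\delta}$, where $\delta>0$ and $(1+\delta)\eta b<1$. By Proposition \ref{speed}, $\sigma_{r_{j+1}}\ge t_{r_j}$ for large $j$. So Lemma \ref{BC} applies, and infinitely many of the $\mathcal E_{r_j}$ occur a.s. on $\Sv$. Thus $a_+\ge b$.
\end{proof}

\subsection{Lower bound for \eqref{late}}

\begin{Proposition}\label{lower_late}
We have $a_-\ge1/\Gamma$.
\end{Proposition}
\begin{proof}
Fix $\eta>\Gamma$ and $b\in(0,1/\eta)$. Put $y:=b\log\log r$ and $s:=t_r-y$. For $u\in N_s$ let $q_u:=P^{X^u_s}(T_r\le2y)$, and set
\[
U:=\sum_{u\in N_s}q_u,\qquad\mathcal A_r:=\{T_{r-1}>s,\ U\le2\e^{\eta y}\}\in\F_s .
\]
We have $P(T_{r-1}\le s)\to0$ by \eqref{Ttail} and Proposition \ref{speed}. On $\{T_{r-1}>s\}$, and given $\F_s$, the number $n_r(t_r+y)$ dominates a sum of independent Bernoulli variables with total mean $U$. By Chebyshev's inequality and \eqref{count}, for large $r$,
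\[
P\big(T_{r-1}>s,\ U>2\e^{\eta y}\big)\le2P\big(n_r(t_r+y)\ge\e^{\eta y}\big)\to0 .
\]
Hence $P(\mathcal A_r)\to1$.

Let $\mathcal B$ be the event that $\xi$ stays within distance $1$ of its starting point up to time $2y$. A particle follows such a path without branching with probability
\[
\bE^x[\e^{-A_{2y}};\mathcal B]\ge\frac{(\bE^x\one_{\mathcal B})^2}{\bE^x\e^{A_{2y}}}\ge\e^{-Cy}.
\]
So on $\mathcal A_r$ we have $1-q_u\ge\e^{-Cy}$, and therefore $-\log(1-q_u)\le Cyq_u$, for every $u$. It follows that on $\mathcal A_r$, for large $r$,
\[
P(T_r>t_r+y\,|\,\F_s)=\prod_{u\in N_s}(1-q_u)\ge\exp\{-Cy(\log r)^{\eta b}\}\ge r^{-1/4}.
\]
For $r_j=j^2$ the intervals $[t_r-y,t_r+y]$ are eventually disjoint, by Proposition \ref{speed}. Lemma \ref{BC} now gives $a_-\ge b$.
\end{proof}

This proves Theorem \ref{main}, apart from its last sentence, which is treated in Subsection 4.6.

\subsection{Proof of Theorem \ref{space}}

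Let $\bar r(t):=\sup\{r\ge0:t_r\le t\}$. By Proposition \ref{speed} we have $|t_{\bar r(t)}-t|\le C$ and $|\bar r(t_r)-r|\le C$, and $\bar r$ satisfies the bounds \eqref{speed_m}.

Let $t$ be large and $z\in B$. By \eqref{Ttail}, with $P^z$-probability at least $c$ the level $\bar r(t)-C$ is reached during $[t-C',t]$, for suitable constants $C,C'$. With probability at least $c$, a line of descent of the particle which reaches it then stays within distance $1$ until time $t+1$. Treating the particles of $N_s(B)$ as independent trials, we get for large $t-s$
\begin{equation}\label{stay}
P\Big(\inf_{t'\in[t,t+1]}R_{t'}<\bar r(t-s)-C\ \Big|\ \F_s\Big)\le\e^{-c|N_s(B)|}.
\end{equation}
With $s\in m\mathbb N$ large and fixed, this and Lemma \ref{growth} give $m_t\ge\bar r(t)-C$. Also $P(R_t\ge\bar r(t)+1)\le P(T_{\bar r(t)+1}\le t)<p_*$, so $m_t\le\bar r(t)+1$. Thus $m_t=\bar r(t)+O(1)$, which proves \eqref{speed_m}. The proof of Lemma \ref{zeroone} then shows that $c_+$ and $c_-$ are a.s. constant on $\Sv$. It remains to bound them. All statements below hold a.s. on $\Sv$.

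\underline{Upper bounds.} Let $a>1/\Lambda$. For large $t$, the level $r=R_t$ has $T_r\le t$, so $t_r\le t+a\log r$ by Proposition \ref{upper}. This forces $r\le Ct$, and hence $R_t\le\bar r(t+a\log(Ct))$. So $c_+\le v_+/\Lambda$.

Next take integer $t$ in \eqref{stay}, and let $s$ be the least multiple of $m$ exceeding $a\log\log t$. As in Proposition \ref{upper}, the Borel--Cantelli lemma gives $\inf_{[t,t+1]}R\ge\bar r(t-s)-C$ for all large $t$. So $c_-\le v_+/\Lambda$.

\underline{Lower bounds.} Let $0<a<a_+$. There are arbitrarily large $r$ for which $t:=T_r\le t_r-a\log r$. At such a time
\[
R_t=r\ge\bar r(t_r)-C\ge m_t+(v_--\epsilon)a\log r-C .
\]
Let $0<a<a_-$. There are arbitrarily large $r$ for which $t:=t_r+a\log\log r<T_r$. At such a time
\[
R_t<r\le\bar r(t_r)\le m_t-(v_--\epsilon)a\log\log r+C .
\]
In both cases $t\le Cr$. Hence $c_\pm\ge v_-a_\pm\ge v_-/\Gamma$. \qed

\subsection{The homogeneous case}

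By scaling we may take $\mu$ to be Lebesgue measure on $\R$, so that $\Lambda=\Lambda_\infty=1$ and $a_\pm\ge\frac12$. We treat $\omega(x)=x$. The case $\omega(x)=|x|$ follows by symmetry, since its medians $t_r$ differ from the one-sided ones by $O(1)$, by \eqref{Ttail}. Put $\tilde m_t:=\sqrt2t-\frac3{2\sqrt2}\log t$. We use the following known facts.
\begin{enumerate}
\item[(a)] $m_t=\tilde m_t+O(1)$, and $\limsup_{t\to\infty}(R_t-\tilde m_t)/\log t=1/\sqrt2$ a.s. \cite{Br78,R13}.
\item[(b)] $P(R_t\ge\tilde m_t+z)\ge cz\e^{-\sqrt2z}$ for $t\ge1$ and $1\le z\le\sqrt t$ (\cite{M15} with $d=1$, and symmetry).
\item[(c)] With $d_u:=\sqrt2s-X^u_s$, the sum $Z_s:=\sum_{u\in N_s}d_u\e^{-\sqrt2d_u}$ converges a.s. to a strictly positive limit \cite{LS87}.
\end{enumerate}
By (a), the lower bounds of Subsection 4.5 hold with $\sqrt2$ in place of $v_-$, and the second of them also holds along integer times. So (a) gives $a_+\le\frac12$.

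For $a_-$, let $t$ be an integer, $s=t^{1/4}$ and $x=(\frac1{\sqrt2}+\epsilon)\log\log t$. By (a) and symmetry, a.s. for large $t$ every $d_u$ lies in $[\frac14\log s,3s]$. When this holds, (b) applied to the subtrees at time $s$ gives
\[
P(R_t<\tilde m_t-x\,|\,\F_s)\le\exp\{-cZ_s\e^{\sqrt2x}\}=\exp\{-cZ_s(\log t)^{1+\sqrt2\epsilon}\}.
\]
For each $\delta>0$ this bound is summable in $t$ on the events $\{Z_s\ge\delta\}$. By (c) and the Borel--Cantelli lemma, $R_t\ge\tilde m_t-x$ for all large integers $t$, almost surely. Hence $a_-\le\frac12$, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
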